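\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Nev}{\mathcal{N}}

\title{Reconstruction of the critical $\sigma$-sector from charged pions\\
at all orders and at any multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intermittency of sigmas produced near the QCD critical point is obscured by
their decay into pions. Existing reconstruction methods are approximate and
require a narrow mass window at the two-pion threshold containing very few
pairs. We remove these restrictions by using charge-weighted moments of
disjoint pion pairs. For an arbitrary configuration of sigmas, accompanied by
pions of random charge, we prove bounds on the bias and on the event-by-event
error of the reconstructed factorial moments of every order. For the fractal
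pattern attributed to the 3-D Ising class, a broad mass distribution above
threshold and $M^2$ cells in transverse momentum, the relative bias is
$O(M^{-4/3})$ and the relative error in a single event is $O(M^{-1/3})$,
uniformly in the multiplicity at fixed background fraction. All intermittency
indices are therefore restored in full. Sharp masses, threshold enhancements
and spherical evolution are also treated. With $\Nev$ events the second scaled
moment is obtained with an error of order $1+M/\sqrt{\Nev}$. We prove that,
under the same hypotheses, no method can improve the order of either term.
\end{abstract}

\section{Introduction}

A nuclear collision which freezes out near the QCD critical point may carry
self-similar fluctuations of the $\sigma$-field into the final state. Antoniou,
Contoyiannis, Diakonos, Karanikas and Ktorides \cite{ACDKK} argued that the
sigmas then occupy a fractal of dimension $d\approx 2/3$ in transverse
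momentum. Their second scaled factorial moment \cite{BP} in $M^2$ cells grows as
$M^{s_2}$, with $s_2=2-d$, and the higher indices are expected to be
$s_q=(q-1)(2-d)$ \cite{NA49}. Since only the decay pions are observed, a test
of this proposal raises three questions:

(a) Can the indices be recovered when the sigmas are numerous, decay far from
threshold and are accompanied by other pions?

(b) Can this be done in an individual event?

(c) What accuracy is attainable in principle?

The known answers to (a) are partial and rest on simulations. In \cite{ACDKK}
one selects $\pi^+\pi^-$ pairs in a narrow window of invariant mass. For a mean
mass of 290~MeV the reconstructed $s_2$ was found to fall towards $0.35$ as the
mass distribution widens. Subtracting mixed events restores the second index
near threshold, if the window contains on average fewer than about two pairs
per event \cite{ACDM}. The most developed version we know is the approximate
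subtraction used by NA49 \cite{NA49}. There the index deteriorates when the
window is widened or moved away from threshold, or when more than about 20\% of
the pions are random. For Pb+Pb the required window was narrower than the mass
resolution and the analysis was inconclusive. Recent searches use protons or
charged hadrons instead \cite{Recent}.

We shall use all pairs, give each the weight $+1$ or $-1$ according as its
charges are unlike or like, and correlate only pairs with no track in common.
Like-sign subtraction is a standard tool for resonance yields and underlies
balance functions and their multiparticle extensions \cite{Bal}. Ma, Dong and
Ma \cite{MDM} tried the analogous product of two subtractions for $D\bar D$
azimuthal correlations, and found that it leaves a residue which they
attributed to charge conservation. Our contribution is to identify the residue
at every order and to show that, in small cells, it is suppressed relative to a
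fractal signal by a power of $M$, \emph{uniformly in the multiplicity}. This is
eq.~(\ref{eq:bias}). A similar bound on the fluctuations,
eq.~(\ref{eq:rms}), answers (b). A different approach to moments of
incompletely identified particles is the particle-set method \cite{PSET}.

Question (c) belongs to what statisticians call the broken sample problem
\cite{DFG}, in which the two members of each pair are observed but the pairing
is lost. Detection thresholds for a known pair distribution are given in
\cite{BH,JWX}, and a density estimator whose rate is uniform in the number of
pairs per batch is given in \cite{BSS}. In our problem the distribution is
unknown, is singular as $M\to\infty$, and changes from event to event. We shall
prove two lower bounds which match our two upper bounds for the second moment.

Our subject is the passage from sigmas to pions and back. We do not rederive
the fractal pattern, whose range of scales is limited by finite size effects
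\cite{BF}. The basic bounds hold for every configuration of sigmas, and can
therefore serve to exclude the pattern as well as to establish it. All results
are analytic.

Section 2 specifies the decay model. Sections 3 and 4 bound the mean and the
fluctuations of the reconstruction error. Sections 5 and 6 apply the bounds to
the cylindrical and spherical scenarios of \cite{ACDKK}. Section 7 contains the
lower bounds, and Section 8 discusses the scope of the results.

\section{Decay of the $\sigma$-sector into pions}

Boldface denotes the $D$ momentum components under analysis: the transverse
ones ($D=2$) or all three ($D=3$). A window $W$ of side $\Lambda$ is divided
into $M^D$ half-open cells $C$ of side $\ell=\Lambda/M$. A \emph{box} is any
translate of a cell. The letters $K$, $K_q$ denote constants which may change
from line to line.

An event contains $N$ \emph{parents}, each decaying into $\pi^+\pi^-$, and any
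number of \emph{single} pions. Parents and singles are both called
\emph{sources}. There are $n$ tracks in all, with momenta $p_i$ and charges
$e_i$. The two tracks of parent $a$ have charges $\zeta_a$ and $-\zeta_a$, and
a single $a$ has charge $\zeta_a$.

We hold fixed $N$, $n$ and the parent momenta $\bP_1,\dots,\bP_N$, which are
arbitrary. The symbol $\E$ denotes the average over everything else. We write
$N_C$ for the number of parents in cell $C$ and $n_*\ge1$ for an upper bound on
the number of parents in any box. We make two assumptions:

\begin{itemize}
\item[(A1)] Given all track momenta, the signs $\zeta_a$ are independent and
take the values $\pm1$ with equal probability.
\item[(A2)] Given the track momenta of all other sources, each track of a
source falls in any prescribed box with probability at most $\theta$, where
$\theta\le1$.
\end{itemize}

In the model of \cite{ACDKK} the masses $m$ are drawn independently from a line
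shape $\rho(m)$ and the scalar parents decay isotropically, so (A1) holds.
Singles with a bounded conditional momentum density satisfy (A2) with
$\theta=O(\ell^D)$. Their momenta may be correlated with the $\bP_a$ and with
each other. It remains to estimate $\theta$ for the daughters, which we do here
for $D=2$.

Let $\kappa=(m^2/4-m_\pi^2)^{1/2}$. A boost along the beam removes the
longitudinal momentum of the parent and leaves transverse momenta unchanged. In
axes parallel and perpendicular to $\bP$ the daughters then have
\begin{equation}
\bp=\tfrac12\bP\pm(\gamma\kappa\,\omega_1,\ \kappa\,\omega_2),
\qquad \gamma=(1+\bP^2/m^2)^{1/2},
\label{eq:decay}
\end{equation}
with $\vec\omega$ uniform on the unit sphere.

Fix $m$ and suppose $r=\ell/\kappa\le1$. If $\bp$ is in a given box,
$(\omega_1,\omega_2)$ is in a given disc of radius $r$. Rotate the centre of
this disc onto the first axis. Since $\omega_2$ is uniform in $[-1,1]$, the
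condition $|\omega_2|\le r$ has probability $r$. Given $\omega_2$, write
$\omega_1=(1-\omega_2^2)^{1/2}\cos\beta$ with $\beta$ uniform. Then $\cos\beta$
must lie in an interval of length
$2[(r^2-\omega_2^2)/(1-\omega_2^2)]^{1/2}\le2r$. This has probability at most
$\pi^{-1}\arccos(1-2r)\le\sqrt r$. For every line shape we may therefore take
\begin{equation}
\theta\le\int dm\,\rho(m)\,\min\{1,(\ell/\kappa)^{3/2}\}.
\label{eq:theta1}
\end{equation}
This is $O(\ell^{3/2})$ for a sharp mass above threshold. It is also
$O(\ell^{3/2})$ for every bounded $\rho$, such as a Gaussian cut at threshold,
because $\kappa^{-3/2}\sim(m-2m_\pi)^{-3/4}$ is integrable there. For the
enhancement $\rho\propto(1-4m_\pi^2/m^2)^{-1/2}$ of \cite{NA49}, on a finite
mass range, $\kappa$ is uniform in an interval $[0,\kappa_{\max}]$ and
(\ref{eq:theta1}) gives $\theta\le3\ell/\kappa_{\max}$.

A better bound holds for a \emph{broad} line, by which we mean
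$\rho\le1/\Gamma$ with support in $[m_1,m_2]$ and $m_1>2m_\pi$. At fixed $m$
the density of $\bp-\bP/2$ at $(x,y)$ is $(2\pi\gamma\kappa\sqrt\Delta)^{-1}$
where $\Delta=\kappa^2-x^2/\gamma^2-y^2$ is positive, and zero elsewhere. Where
$\Delta\ge0$ we have $x^2\le\gamma^2\kappa^2$, and so
\[
\frac{\partial\Delta}{\partial m^2}
=\frac14-\frac{x^2\bP^2}{(m^2+\bP^2)^2}
\ge\frac14-\frac{\kappa^2}{m^2}=\frac{m_\pi^2}{m^2}.
\]
Thus $\Delta\ge0$ exactly on a half-line $m\ge m_0$, and
$\Delta\ge2m_\pi^2(m-m_0)/m_2$ for $m_0\le m\le m_2$. Using
$\int_{m_0}^\infty\rho(m)(m-m_0)^{-1/2}dm\le2/\sqrt\Gamma$ and writing
$\kappa_1=\kappa(m_1)$, we obtain
\begin{equation}
\theta\le\frac{\ell^2}{\pi\kappa_1m_\pi}\sqrt{\frac{m_2}{2\Gamma}}\,.
\label{eq:theta2}
\end{equation}

\section{Charge-weighted moments: cancellation of the background}

Put $\chi_C(i,j)=w(p_i,p_j)$ if $\bp_i+\bp_j\in C$ and $\chi_C(i,j)=0$
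otherwise. Here $w$ is any symmetric, charge-independent function with values
in $[0,1]$. It describes acceptance or mass cuts, and $w=1$ if there are none.
A \emph{matching} $\mu$ is a set of pairs of tracks in which no track occurs
twice, and $\chi_C(\mu)$ is the product of $\chi_C$ over its pairs. Our
observable is
\begin{equation}
\hat S_q=q!\sum_C\ \sum_{|\mu|=q}\chi_C(\mu)\prod_{\{i,j\}\in\mu}(-e_ie_j).
\label{eq:est}
\end{equation}
For $q=2$ it can be evaluated in $O(n^2)$ operations. With
$A^C_{ij}=-e_ie_j\chi_C(i,j)$ for $i\ne j$, removal of the overlapping pairs
gives
\begin{equation}
\hat S_2=\sum_C\Big[\Big(\sum_{i<j}A^C_{ij}\Big)^2
-\sum_i\Big(\sum_{j\ne i}A^C_{ij}\Big)^2+\sum_{i<j}(A^C_{ij})^2\Big].
\end{equation}

A pair is \emph{true} if its tracks have the same parent, and \emph{fake}
otherwise. Let $S_q$ be the part of (\ref{eq:est}) in which all pairs are true.
This is the quantity we wish to recover. For $w=1$ it is the factorial moment
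of the parents, and it determines the scaled moment $F_q$:
\begin{equation}
S_q=\sum_CN_C(N_C-1)\cdots(N_C-q+1),\qquad F_q=M^{D(q-1)}\,S_q/S_1^{\,q}.
\label{eq:Fq}
\end{equation}
With cuts it is the moment of the parents whose daughters pass them. The
normalization $S_1$ does not depend on $M$ and has no effect on the indices.

To a matching $\mu$ we associate a graph. Its vertices are the sources which
$\mu$ touches and its edges are the pairs of $\mu$. Every vertex has degree one
or two. The components are therefore paths and cycles, a true pair being a
cycle of length one. Let $\partial\mu$ be the set of end points of the paths. A
vertex of degree two contributes $-\zeta_a^2=-1$ to the product of charges, so
that
\begin{equation}
\prod_{\{i,j\}\in\mu}(-e_ie_j)=\pm\prod_{a\in\partial\mu}\zeta_a ,
\label{eq:sign}
\end{equation}
with a non-random sign. If $\partial\mu$ is empty there are as many vertices as
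edges and the product is $+1$.

By (A1), every matching which contains a path has mean zero. In particular the
singles drop out exactly, and $\E\hat S_1=\E S_1$. For $q\ge2$ we find
\begin{equation}
\E(\hat S_q-S_q)=q!\,{\sum_\mu}'\sum_C\E\,\chi_C(\mu),
\label{eq:cycles}
\end{equation}
where the prime restricts $\mu$ to unions of cycles, not all of length one. The
residue thus consists of groups of parents which exchange their daughters. Two
observations allow us to estimate it.

\emph{Centroid rule.} Suppose all pairs of a cycle through the parents
$a_1,\dots,a_l$ lie in $C$. The sum of the pair momenta equals the sum of the
parent momenta, and $C$ is convex. Hence
\begin{equation}
(\bP_{a_1}+\dots+\bP_{a_l})/l\in C .
\label{eq:centroid}
\end{equation}
The only cell to which a cycle can contribute is thus known before the decays
take place.

\emph{Exposure rule.} Reveal the track momenta one source at a time, in a
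prescribed order. Call a source \emph{constrained} if one of its tracks must
form, with a track already revealed, a pair in a cell which is already
determined. That track must fall in a known box. By (A2), the conditions on $x$
constrained sources hold together with probability at most $\theta^x$.

Consider now the terms of (\ref{eq:cycles}) with $c\le q-1$ cycles of lengths
$l_1,\dots,l_c$. The parents of the first cycle can be chosen in at most
$N^{l_1}$ ways, and they determine $C$. In another cycle, of length $l$, choose
$l-1$ parents freely. By (\ref{eq:centroid}) the last one lies in a known cube
of side $l\ell$, which is a union of $l^D$ boxes. There are consequently at
most $K_qN^{q-c+1}n_*^{c-1}$ contributing matchings. On revealing each cycle in
cyclic order, every source but its first is constrained, which gives a factor
$\theta^{q-c}$. These terms therefore total at most
$K_qN^2\theta\,(N\theta)^{q-c-1}n_*^{c-1}$. Summing over $c$ and the lengths,
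we arrive at our first result. Under (A1) and (A2), for every $q\ge2$,
\begin{equation}
\boxed{\ 0\le\E(\hat S_q-S_q)\le K_q\,N^2\theta\,(n_*+N\theta)^{q-2}\ }
\label{eq:bias}
\end{equation}
where $K_q$ depends only on $q$.

For $q=2$, two given parents form exactly two cycles of length two, so the
constant is explicit:
\begin{equation}
0\le\frac{\E(\hat S_2-S_2)}{N(N-1)}\le2\theta .
\label{eq:bias2}
\end{equation}
The fraction of pairs of sigmas which share a cell is thus overestimated by at
most $2\theta$, whatever the numbers of sigmas and singles. Only the daughters
enter $\theta$ here. For example, for masses uniform between 400 and 600~MeV,
eq.~(\ref{eq:theta2}) gives $\theta\le(\ell/226~\mathrm{MeV})^2$, and the
overestimate is below $10^{-3}$ at $\ell=5$~MeV.

\section{Event-by-event fluctuations of the reconstructed moments}

In an individual event the paths do not cancel. We group the terms of
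$\hat S_q-S_q$ according to their set $\nu$ of fake pairs. By (\ref{eq:sign}),
\begin{equation}
\hat S_q-S_q=q!\sum_{j=1}^qT_j,\qquad
T_j=\sum_{|\nu|=j}\pm\,Y_\nu\prod_{a\in\partial\nu}\zeta_a .
\end{equation}
Here $Y_\nu$ includes the sum over cells and over the $q-j$ true pairs which
complete $\nu$. It depends only on momenta and satisfies
$0\le Y_\nu\le\sum_C\chi_C(\nu)N_C^{\,q-j}$. Assumption (A1) gives
\begin{equation}
\E\,T_j^2\le\sum_{\partial\nu=\partial\nu'}\E\,Y_\nu Y_{\nu'} .
\label{eq:Tj}
\end{equation}

For $j=1$ at most four fake pairs have the same end points. There are at most
$n^2/2$ fake pairs, and each lies in a given cell with probability at most
$\theta$. Since each pair lies in at most one cell, and $N_C\le n_*$,
\begin{equation}
\E\,T_1^2\le4\sum_\nu\E\,Y_\nu^2\le2n^2\theta\sum_CN_C^{\,2q-2}
\le2n^4\theta\,n_*^{2q-4}.
\label{eq:T1}
\end{equation}

For $j\ge2$, a term of (\ref{eq:Tj}) is at most $n_*^{2(q-j)}\Pi$. Here $\Pi$
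is the probability that all pairs of $\nu$ lie in one cell and that all pairs
of $\nu'$ lie in one, possibly different, cell. Let $v$ be the number of
sources touched by $\nu$ or $\nu'$. We shall show that
\begin{equation}
v\le2j,\qquad \Pi\le\theta^{\max(1,\;v/2-1)} .
\label{eq:key}
\end{equation}

Let $\nu$ have $r$ paths and $c$ cycles. It has $j+r$ vertices, of which
$b=j-r$ have degree two. Its cycles have length at least two, so that
$2c\le b\le j$. The graph of $\nu'$ has the same end points and hence the same
$r$ and $b$. Call a vertex \emph{new} if it belongs to $\nu'$ but not to $\nu$,
and let $u$ be the number of new vertices. They have degree two in $\nu'$, so
$u\le b$ and
\[
v=2j-b+u\le2j .
\]
We first reveal the sources of $\nu$, moving along each component in turn.

If $c=0$, the first edge determines the cell. Each of the other $j-1$ edges
supplies a constrained source. Since $j-1\ge\max(1,v/2-1)$,
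eq.~(\ref{eq:key}) follows.

If $c\ge1$, the cell of $\nu$ is known in advance by the centroid rule. Every
source except the first of each component is constrained. There are
$j-c\ge j-b/2\ge1$ such sources. We next reveal the new vertices. Let $c'$
components of $\nu'$ consist entirely of new vertices. These are cycles, so
$c'\le u/2$. The new vertices can be ordered so that each of them, except the
first in each of these $c'$ cycles, is joined by $\nu'$ to a vertex already
revealed. The first such edge determines the cell of $\nu'$, and each later one
supplies a constrained source. We gain at least $u-c'-1\ge u/2-1$ constrained
sources. The total is at least $j-b/2+u/2-1=v/2-1$, and (\ref{eq:key}) follows
again.

There are at most $K_qn^v$ choices of $(\nu,\nu')$ with a given $v$. By
(\ref{eq:key}), $n^v\Pi\le n^4\theta$ for $v\le4$, and
$n^v\Pi\le n^4\theta\,(n\sqrt\theta)^{v-4}$ for $4\le v\le2j$. Thus
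\[
\E\,T_j^2\le K_q\,n^4\theta\;n_*^{2(q-j)}\,(1+n\sqrt\theta)^{2j-4}.
\]
Together with (\ref{eq:T1}) this gives our second result. Under (A1) and (A2),
for every $q\ge2$,
\begin{equation}
\boxed{\ \big[\E(\hat S_q-S_q)^2\big]^{1/2}
\le K_q\,n^2\sqrt\theta\,\big(n_*+n\sqrt\theta\,\big)^{q-2}\ }
\label{eq:rms}
\end{equation}
where again $K_q$ depends only on $q$.

\section{Restoration of the indices for cylindrical evolution}

We now take $w=1$ and assume $\theta\le KM^{-\alpha}$. We say that the parents
form a pattern of dimension $d$ over a range of $M$ if, in that range,
\begin{equation}
S_q\ge K^{-1}N^qM^{-d(q-1)},\qquad n_*\le KNM^{-d}.
\label{eq:fractal}
\end{equation}
This describes $N$ particles shared roughly equally among $M^d$ occupied cells,
which is the situation behind the linear spectrum $s_q=(q-1)(D-d)$. The second
condition is not needed for $q=2$. Logarithmic corrections to
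(\ref{eq:fractal}) would only add logarithmic factors below.

Let $\lambda=n/N$ be the number of tracks per parent. Dividing (\ref{eq:bias})
and (\ref{eq:rms}) by $S_q$ gives
\begin{align}
0\le\E\,\hat S_q/S_q-1&\le K\,M^{d-\alpha}\,(1+M^{d-\alpha})^{q-2},
\label{eq:relbias}\\
\big[\E(\hat S_q/S_q-1)^2\big]^{1/2}&\le
K\,\lambda^2M^{d-\alpha/2}\,(1+\lambda M^{d-\alpha/2})^{q-2}.
\label{eq:relrms}
\end{align}
The constants depend on $q$ and on the constants in the hypotheses. The
multiplicity has disappeared from both bounds.

If $d<\alpha$, the mean of $\hat S_q$ reproduces both the exponent and the
amplitude of $S_q$ at large $M$. If $d<\alpha/2$ and $\lambda$ is bounded, then
$\hat S_q/S_q\to1$ in probability as the scaling range extends to large $M$.
The slope of $\ln\hat S_q$ between $M$ and $2M$ then approaches that of
$\ln S_q$ \emph{in a single event}.

For cylindrical evolution, ref.~\cite{ACDKK} gives $d=4/(\delta+1)$ in
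transverse momentum, where $\delta$ is the isothermal critical exponent. With
$\delta=5$ and the values of $\alpha$ from Section 2 we obtain the following
bounds, valid for every $q\ge2$.

\begin{center}
\begin{tabular}{lccc}
\hline
line shape & $\alpha$ & relative bias & relative error, one event\\
\hline
broad & $2$ & $M^{-4/3}$ & $M^{-1/3}$\\
sharp above threshold, or bounded & $3/2$ & $M^{-5/6}$ & $M^{-1/12}$\\
threshold enhancement & $1$ & $M^{-1/3}$ & no decreasing bound\\
\hline
\end{tabular}
\end{center}

The more accurate value $\delta\approx4.8$ gives $d\approx0.69<3/4$, so all the
listed exponents remain negative. The bounds on $\theta$ become useful when
$\ell\ll\kappa$. A large decay momentum, which damages the mass-window method,
is an advantage here: it disperses the fake pairs and leaves the true ones in
place.

Finally, consider $\Nev$ events with the same $N$ and $n$, arbitrary parent
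configurations and independent decays and backgrounds. A bar denotes the
average over these events. Averaging divides the variance by $\Nev$, so for
$D=\alpha=2$ eqs.~(\ref{eq:bias2}) and (\ref{eq:rms}) give
\begin{equation}
\frac{M^2}{N^2}\Big[\E\big(\overline{\hat S_2}-\overline{S_2}\big)^2\Big]^{1/2}
\le K\Big(1+\frac{\lambda^2M}{\sqrt{\Nev}}\Big).
\label{eq:ens}
\end{equation}
The left side is the error of $F_2$, normalized to the total number of parents.
It is to be compared with a critical signal $F_2\sim M^{4/3}$.
Eq.~(\ref{eq:ens}) does not use (\ref{eq:fractal}) and holds at low as well as
high multiplicity.

\section{Spherical evolution}

In the spherical scenario of \cite{ACDKK} the sigmas form one cluster of
dimension $d\approx1$ in three-dimensional momentum space. Sections 3 and 4
apply with $D=3$, and only $\theta$ has to be recomputed.

At fixed $m$ and $\bP$, the density of the momentum of one daughter is
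$(m/\pi\kappa)\,\delta(E_1+E_2-E_P)/(4E_1E_2)$, where $E_1$, $E_2$ and $E_P$
are the energies of the daughters and of the parent. We integrate over a broad
line shape, using $m\,dm=E_P\,dE_P$. The resulting density is
\begin{equation}
\frac{\rho(m)}{4\pi\kappa}\Big(\frac1{E_1}+\frac1{E_2}\Big)
\le\frac1{2\pi\Gamma\kappa_1m_\pi},
\end{equation}
with $m$ the invariant mass of the pair. Hence $\alpha=3$. For $d=1$,
eqs.~(\ref{eq:relbias}) and (\ref{eq:relrms}) give a relative bias
$O(M^{-2})$ and a relative error $O(M^{-1/2})$ in a single event, at every
order.

\section{Limits on any reconstruction}

We return to $D=2$, $w=1$ and $\theta=O(M^{-2})$, and examine the two terms of
(\ref{eq:ens}). By a reconstruction we now mean an arbitrary function of the
momenta and charges of all tracks in all events. We shall twice use an
elementary fact: if $g$ is a probability density in the plane and $\ln g$ has
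Lipschitz constant $L$, then
\begin{equation}
1\ge g(x)\int e^{-L|y|}d^2y,\qquad\mbox{that is,}\qquad g(x)\le L^2/2\pi .
\label{eq:lip}
\end{equation}

\subsection{The statistical error}

We construct two ensembles whose parents have very different moments but whose
pions cannot be reliably distinguished with $\Nev$ events. The argument
combines the second moment method for random alternatives \cite{IS} with the
cycle expansion of Bai and Hsing \cite{BH} (see also \cite{JWX}).

Choose units in which $W=[0,1)^2$. Let $g$ be the convolution of the uniform
density on $W$ with $e^{-|x|}/2\pi$. Then $\ln g$ has Lipschitz constant 1, and
a momentum drawn from $g$ is uniform modulo $\mathbb Z^2$. Let $f\ge0$ be
periodic with mean 1. An event consists of $N$ independent $\pi^+\pi^-$ pairs
whose transverse momenta $x,y$ have the density
\begin{equation}
g(x)\,g(y)\,f(x+y).
\label{eq:pairlaw}
\end{equation}
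Longitudinal momenta are drawn independently from one fixed distribution. The
symmetry of (\ref{eq:pairlaw}) gives (A1). Given $x+y=\bP$, the density of $x$
is proportional to $g(x)g(\bP-x)$. By (\ref{eq:lip}) it is at most $2/\pi$, so
(A2) holds with $\theta=M^{-2}$. The parents have the density $(g*g)f$.

In ensemble 0 we take $f=1$. In ensemble 1 we take
$f=1-\epsilon+\epsilon U$, with $\epsilon\le1/2$ and with $U$ drawn afresh for
each event. To define $U$, select one cell $(j,\varphi_j)$ in each column $j$
of $W$. Put $U=M$ on the selected cells and $U=0$ on the others, and extend
periodically. The Fourier coefficients, for $k\in\mathbb Z^2$, are
\[
U_k=\frac{B_k}{M}\sum_{j=0}^{M-1}e^{-2\pi i(k_1j+k_2\varphi_j)/M},\qquad
B_k=M^2\int_{[0,1/M)^2}e^{-2\pi ik\cdot x}d^2x .
\]
Here $|B_k|\le1$, and $\sum|B_k|^2=M^2$ by Parseval's identity.

First let the $\varphi_j$ be independent and uniform. If $k\ne0$ and $M$
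divides $k_2$, then $U_k=0$. If $M$ does not divide $k_2$, the sum consists of
independent phases of mean zero and its fourth absolute moment is at most
$3M^2$. The mean of $\sum_{k\ne0}|U_k|^4$ is therefore at most 3. We define the
distribution of $U$ by conditioning on
\begin{equation}
\sum_{k\ne0}|U_k|^4\le6 ,
\label{eq:cond}
\end{equation}
which has probability at least $1/2$. The condition is invariant under a common
cyclic shift of the $\varphi_j$, so $U(x)$ still has mean 1 at every point.

Because the pairing is not observed, the likelihood of one event relative to
ensemble 0 is $L_f=(N!)^{-1}\sum_\tau\prod_af(x_a+y_{\tau(a)})$, where $\tau$
runs over permutations. Take two independent functions $U,U'$, with
corresponding $f,f'$, and put
\[
t_l=\epsilon^{2l}\sum_{k\ne0}\big(U_k\overline{U'_k}\big)^l .
\]
In the average of $L_fL_{f'}$ over ensemble 0, a cycle of length $l$ of the
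relative permutation contributes $\sum_k(f_k\overline{f'_k})^l=1+t_l$, as one
sees by inserting the Fourier series. Write $[z^m]$ for the coefficient of
$z^m$. The cycle index formula for the symmetric group gives
\begin{equation}
\langle L_fL_{f'}\rangle_0=[z^N]\exp\sum_{l\ge1}\frac{(1+t_l)z^l}{l}
=\sum_{m=0}^N[z^m]\exp\sum_{l\ge1}\frac{t_lz^l}{l}.
\label{eq:LL}
\end{equation}

We have $t_1=\epsilon^2(J-1)$, where $J$ is the number of columns with
$\varphi_j=\varphi'_j$, and $t_1$ has mean zero. For $l\ge2$,
eq.~(\ref{eq:cond}) and the Cauchy--Schwarz inequality give
$|t_l|\le6\epsilon^{2l}$. Hence $\sum_{l\ge2}|t_l|/l\le4\epsilon^4$. Replacing
each $t_l$ by $|t_l|$ in the terms $m\ge2$ of (\ref{eq:LL}), we find
\[
\big|\langle L_fL_{f'}\rangle_0-1-t_1\big|
\le e^{|t_1|+4\epsilon^4}-1-|t_1|
\le\epsilon^4\,e^{J+1}\big[\tfrac12(J-1)^2+8\big].
\]
Before conditioning, $J$ is binomial with parameters $M$ and $1/M$, so the mean
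of $e^{tJ}$ is at most $\exp(e^t-1)$. Conditioning both $U$ and $U'$ increases
the mean of a positive quantity by at most a factor 4. Averaging over $U$ and
$U'$, the likelihood ratio $L$ of ensemble 1 therefore satisfies
$\langle L^2\rangle_0\le1+K\epsilon^4$, with $K$ independent of $N$ and $M$.

For $\Nev$ events the total variation distance between the two distributions of
the data is at most $\frac12[(1+K\epsilon^4)^{\Nev}-1]^{1/2}$. This is below
$0.1$ if $\epsilon^2=c_0/\sqrt{\Nev}$ with a sufficiently small absolute
constant $c_0$.

We now compare the parents. In ensemble 0 their density is at most $1/2\pi$, so
$S_2$ has mean at most $N^2/2\pi M^2$. By Markov's inequality
$\overline{S_2}\le2N^2/M^2$ with probability at least $0.9$.

In ensemble 1, each parent falls in the $M$ selected cells of $W$ with
probability at least $g_0\epsilon$, where $g_0=\inf_W g*g>0$. Let $N'$ be the
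number which do so. For $N$ large enough, with probability at least $0.9$ every
event has $N'\ge g_0\epsilon N/2\ge2M$. The Cauchy--Schwarz inequality then
gives, in every event,
\[
S_2\ge N'^2/M-N'\ge g_0^2\epsilon^2N^2/8M .
\]
For $M\ge32/(g_0\epsilon)^2$ the two ranges of $\overline{S_2}$ are separated
by at least $g_0^2\epsilon^2N^2/16M$.

A reconstruction whose error is less than half this gap identifies the
ensemble. Its failure probabilities in the two ensembles must therefore add up
to at least $1-0.1-0.1-0.1=0.7$. We conclude that there are absolute constants
$c_1,K_1>0$ with the following property. For $M\ge K_1\sqrt{\Nev}$ and all
sufficiently large $N$, every reconstruction $R$ satisfies
\begin{equation}
\frac{M^2}{N^2}\,\big|R-\overline{S_2}\big|\ge c_1\frac{M}{\sqrt{\Nev}}
\label{eq:lower1}
\end{equation}
with probability greater than $1/3$ in at least one of the two ensembles.

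This matches the second term of (\ref{eq:ens}) at $\lambda=2$. In a single
event, $F_2\sim M$ is the border between moments which can always be recovered
and moments which in general cannot. The critical value $F_2\sim M^{4/3}$ lies
on the favourable side.

\subsection{The systematic error}

We next construct two ensembles, with isotropic decays, whose pions have
\emph{identical} distributions. Let $W$ contain the origin in its interior.

Take four independent pions with momentum distribution proportional to
$e^{-E/T}d^3p/E$, and two independent fair signs $\eta,\eta'$. If $\eta=+1$,
pions 1 and 2 are the daughters of a parent. If $\eta=-1$, they are singles.
The sign $\eta'$ plays the same role for pions 3 and 4. Charges are assigned
according to (A1). This is ensemble 0.

Let $m_{ij}^2=(p_i+p_j)^2$ and let $Q$ be the total four-momentum. Define
\begin{equation}
H=m_{12}^2+m_{34}^2-\tfrac13(Q^2+8m_\pi^2),\qquad h=\psi(Q^0)\,H,
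\end{equation}
where $\psi$ is continuous, of compact support, and such that $|h|\le1$.
Ensemble 1 is obtained by weighting ensemble 0 with $1+\frac12\eta\eta'h$. This
weight and the thermal factor depend on the momenta only through $p_1+p_2$ and
$p_3+p_4$. Every parent therefore decays isotropically, and (A1) holds in both
ensembles.

To check (A2), note that the transverse density $g$ of one pion is proportional
to the Bessel function $\mathrm K_0(\sqrt{m_\pi^2+\bp^2}/T)$, whose logarithm
is Lipschitz. Applying (\ref{eq:lip}) to $g$ and to the normalized product
$g(\bp)g(\bP-\bp)$ gives $\theta=O(M^{-2})$ in ensemble 0. The weight changes
conditional probabilities by at most a factor 3.

Given $\eta$, the charges $e_1,e_2$ have probability
$\frac14[1-\frac12(1+\eta)e_1e_2]$, and likewise for $e_3,e_4$. After averaging
over $\eta$ and $\eta'$, the two distributions of momenta and charges differ by
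the thermal density times
\[
\tfrac1{128}\,h\;e_1e_2e_3e_4 .
\]
The labels of the pions are not observed, so this must be summed over their
permutations. The sum vanishes, because $\sum_{i<j}m_{ij}^2=Q^2+8m_\pi^2$
implies that the values of $H$ for the three pairings add up to zero. No
measurement on the pions can distinguish the ensembles.

The one-parent densities also agree, as one sees by averaging over the sign of
the other pair. The second moments differ by
\begin{equation}
\langle S_2\rangle_1-\langle S_2\rangle_0
=\tfrac14\big\langle h\;\mathbf 1[\bp_1+\bp_2\mbox{ and }\bp_3+\bp_4
\mbox{ share a cell}]\big\rangle_0
=\tfrac14\ell^2\,[I+o(1)]
\label{eq:diff}
\end{equation}
as $M\to\infty$, where
\[
I=\big\langle h\;\delta^2(\bp_1+\bp_2-\bp_3-\bp_4)\,
\mathbf 1[\bp_1+\bp_2\in W]\big\rangle_0 .
\]
The last step of (\ref{eq:diff}) is a Riemann sum for the $h$-weighted density
of the two pair momenta, which is continuous.

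It remains to arrange that $I\ne0$. Set $\psi=1$ for the moment and write the
three-momenta as $\sqrt{m_\pi T}\,\vec\xi_i$. As $T\to0$ the $\vec\xi_i$ become
standard Gaussian vectors. The combinations
\[
\vec z_1=\vec\xi_1+\vec\xi_2-\vec\xi_3-\vec\xi_4,\quad
\vec z_2=\vec\xi_1+\vec\xi_3-\vec\xi_2-\vec\xi_4,\quad
\vec z_3=\vec\xi_1+\vec\xi_4-\vec\xi_2-\vec\xi_3
\]
become independent, with variance 4 per component, and
$H/m_\pi T\to(z_2^2+z_3^2-2z_1^2)/6$. The transverse part of $\vec z_1$ has
density $1/8\pi$ at the origin, so
\[
I\to\frac1{8\pi}\cdot\frac{12+12-8}{6}=\frac1{3\pi}.
\]
Dominated convergence applies because, for $T\le m_\pi$, the density of
$\vec\xi_i$ is at most $Ke^{-|\vec\xi_i|}$ and $|H|/m_\pi T\le K\sum\xi_i^2$.
We fix a small $T$ for which $I>0$. We then cut $\psi$ off at a sufficiently
large energy and rescale it so that $|h|\le1$. Both steps preserve $I>0$.

By (\ref{eq:diff}) the two ensembles have values of $M^2\langle S_2\rangle$
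which differ asymptotically by a positive constant, and they have the same
$\langle S_1\rangle$. Every reconstruction therefore has an error of order one
in $F_2$ for at least one of them, even with infinitely many events. This
remains true if the same independent critical cluster is added to both, since
the cross terms involve only the one-parent density. The first term of
(\ref{eq:ens}) cannot be replaced, by any method, with one which tends to zero
as $M$ or $\Nev$ grows.

\section{Concluding remarks}

The partial restoration of critical fluctuations found in \cite{ACDKK} can be
made complete at the level of the intermittency indices. Charge-weighted
moments of disjoint pairs achieve this at every order, without a mass window,
mixed events or knowledge of the line shape. They also remove the restriction
on multiplicity met in \cite{ACDM,NA49}.

The scope of these statements should be kept in mind. The constants $K_q$ have
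not been optimized. The single-event result concerns events with a wide scaling
range, and we do not claim that it is numerically effective for the roughly 90
sigmas per event of \cite{ACDKK}. For such events the relevant statements are
(\ref{eq:bias2}) and (\ref{eq:ens}). Cells in rapidity are not covered, since
rapidity is not additive. Optimality refers to $q=2$ and to the class defined
by (A1) and (A2). The decays of Section 7.1 are not isotropic, and Section 7.2
works at fixed multiplicity with singles and correlated masses, so further
knowledge of the source may allow better accuracy.

Non-critical resonances which decay into $\pi^+\pi^-$ count as parents and
contribute to $S_q$, unless they are removed by the cut $w$. Bose--Einstein and
Coulomb correlations, and an excess of one charge, violate (A1). They are also
absent from the decay model of \cite{ACDKK}. If they are confined to an
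additional independent pion component with bounded inclusive densities of
bounded support, they change $\E\hat S_2$ only by $O(\ell^D)$. Indeed, in every
new term some track of that component must fall in a box fixed by the other
three tracks. The second index is then still recovered in the mean, although
the constant need no longer be uniform in the multiplicity. Final state
interactions among the daughters themselves, and finite momentum resolution,
remain to be included in an application to data.

\end{document}
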